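\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\usepackage{times}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\begin{document}

\title{Topological Superfluid of Polar Molecules with the Transition Temperature of $s$-Wave Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that fermionic polar molecules in a bilayer form a fully gapped
$p_x+ip_y$ superfluid if their dipoles are tilted and the tunnelling between
the layers carries a momentum kick. The pairing is driven by the interlayer
$s$-wave attraction, and so avoids the self-binding that limits the gap of a
monolayer to about 4\% of the Fermi energy. In the BCS regime the transition
temperature approaches that of the $s$-wave superfluid. Its exponent is at most
one third of the monolayer exponent at the same dipolar length, and at low
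density the exponential is replaced by a power law. In the dilute limit both
the transition temperature and the topological gap are fractions of the Fermi
energy that depend on density at most logarithmically.
\end{abstract}
\maketitle

Microwave shielding has made it possible to cool fermionic polar molecules deep
into quantum degeneracy \cite{Schindewolf,Biswas}. A central aim of these
experiments is the two-dimensional (2D) $p_x+ip_y$ superfluid. In its
weak-pairing phase each vortex binds a Majorana zero mode \cite{Green}, and
quantum information stored in these modes is protected by the gap of the bulk
\cite{Nayak}. The prospects for this phase depend on two ratios: that of the
transition temperature $T_{\rm c}$ to the Fermi energy $E_F$, and that of the
smallest quasiparticle energy $E_g$ to $E_F$.

Cooper and Shlyapnikov \cite{CS} proposed to obtain the phase in a single layer
of microwave-dressed molecules of mass $M$, which attract each other as
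$-\hbar^2r^*/Mr^3$. At Fermi momentum $k_F$ they found
\be
\label{eq:mono}
T_{\rm c}^{\rm mono}\approx E_F\exp(-3\pi/4k_Fr^*).
\ee
Later work supplied the prefactor \cite{Levinsen} and greatly reduced the
inelastic losses \cite{Karman}. It also revealed a ceiling, because the
attraction that pairs the molecules binds them into droplets as well. A
correlated-basis calculation for the shielded monolayer gives a largest gap of
$0.037E_F$, reached at the spinodal \cite{Shi}, and variational Monte Carlo
gives about $0.04E_F$ \cite{Bleiziffer}. With the BCS ratio this corresponds to
$T_{\rm c}\approx0.02E_F$. Tuning to an ordinary $p$-wave resonance
\cite{Gurarie} raises the coupling, but brings in three-body bound states
\cite{Nishida}.

In this paper we show that polar molecules can form the topological phase
without any $p$-wave attraction. Molecules in two parallel layers pair in the
$s$-wave channel \cite{Pikovski,Baranov}, and this gas remains stable through
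the BCS--BEC crossover \cite{Matveeva}. We turn it into a $p_x+ip_y$ superfluid
and derive $T_{\rm c}$ and $E_g$ in two controlled limits. In the BCS regime
$T_{\rm c}$ is that of the $s$-wave superfluid, up to a factor that can be made
close to unity. In the dilute regime, where Eq.~(\ref{eq:mono}) vanishes
exponentially, $E_g/E_F$ is a constant fixed by the two-body problem.

Deriving a topological superfluid from $s$-wave pairing is an established idea
\cite{Rashba,Thompson}. It normally needs spin-orbit coupling along both axes of
the plane, since a coupling along one axis leaves nodes in the spectrum
\cite{Liu}. Laser-assisted tunnelling between two layers supplies only one axis
\cite{Jaksch,Li}. Our observation is that the dipolar interaction supplies the
other. Tilted dipoles give the interlayer pairs a component of odd parity, as
noted by Bruun, Hainzl and Laux \cite{Bruun}. If the tilt is perpendicular to
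the momentum kick of the tunnelling, this component gaps the nodes. The geometry
resembles the one proposed by Alicea for semiconductors \cite{Alicea}, with the
interaction taking the place of one of the spin-orbit couplings.

We consider thin layers at $z=\pm L/2$, labelled 1 and 2, and set
$\hbar=M=k_B=1$. The molecules have an effective dipole moment $d$ along
$(\sin\theta,0,\cos\theta)$, and $r^*=Md^2/\hbar^2$. The moment can be induced
by a static field or by double microwave dressing \cite{Karman}. Within a layer
the interaction is repulsive for $\sin^2\theta<1/3$. We work to first order in
the tilt. The interlayer potential is then $V=V_e+V_o$, with
\be
\label{eq:V}
V_e=r^*\,\frac{r^2-2L^2}{\rho^5},\qquad
V_o=-\frac{3r^*Lx\sin2\theta}{\rho^5},
\ee
where $\bm r=(x,y)$ is the in-plane separation and $\rho^2=r^2+L^2$. Its Fourier
transform is
\be
\label{eq:Vq}
V(\bm q)=-2\pi r^*e^{-qL}\,(q-iq_x\sin2\theta).
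\ee
The layers are offset in energy by $\omega$, and tunnelling is restored by two
laser beams with frequency difference $\omega$ and in-plane wavevector
difference $2\bm K=2K\hat{\bm y}$ \cite{Jaksch,Li}. In the rotating frame this
gives the static term
\be
\label{eq:HJ}
H_J=-J\int d^2r\,\big(e^{2iKy}\psi_1^\dagger\psi_2+{\rm h.c.}\big).
\ee
The substitution $\psi_{1,2}=e^{\pm iKy}c_{1,2}$ removes the phase. With Pauli
matrices $\tau$ acting on the layer index, the single-particle Hamiltonian
becomes
\be
\label{eq:h}
h=\xi+Kk_y\tau^z-J\tau^x,\qquad \xi=k^2/2-\tilde\mu,
\ee
where $\tilde\mu=\mu-K^2/2$. For total density $n$ we define $k_F=\sqrt{2\pi n}$
and $E_F=k_F^2/2$, the values for one layer \cite{norm}.

We first determine how the tilt affects two molecules. The potential $V_e$ binds
an interlayer dimer, with energy $E_b=\kappa^2$, for any $U=r^*/L$. For $U\ll1$
one has $\ln(1/\kappa L)\simeq4/U^2$ \cite{Baranov}. We assume $U\alt1$, so that
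the dimer is much larger than $L$ and $r^*$, and there is no $p$-wave bound
state. Its normalized wavefunction is $\varphi=\kappa u_0(r)/\sqrt\pi$, where
$u_0>0$ and $u_0\to K_0(\kappa r)$ outside the range of the potential. The tilt
adds an odd part $u_o$, which for $r\ll1/\kappa$ obeys
\be
(-\nabla^2+V_e)\,u_o=-V_ou_0
\ee
and falls off as $u_o\to sx/r^2$. Let $u_1(r)\,x/r$ be the regular zero-energy
$p$-wave solution in $V_e$, with $u_1/r\to1$. We multiply the equation by this
function and integrate by parts. The boundary term is $2\pi s$, so that
\bea
s&=&-\frac1{2\pi}\int d^2r\,\frac xr\,u_1V_ou_0\nonumber\\
&=&\frac32\,r^*L\sin2\theta\int_0^\infty\frac{u_0u_1\,r^2dr}{\rho^5}.
\label{eq:s}
\eea
In the absence of a $p$-wave bound state $u_1$ has no nodes. Hence $s$ is
nonzero for every small nonzero tilt. Setting $u_1=r$ and using the
small-argument form of $K_0$ gives
\be
\label{eq:sborn}
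s\approx r^*\sin2\theta\,\big[\ln(1/\kappa L)-\gamma-1/2\big],
\ee
where $\gamma$ is Euler's constant. The leading term is exact for $U\to0$.
Since $u_0\simeq-\ln r+{\rm const}$, we have
$u_0+sx/r^2\simeq u_0(|\bm r-s\hat{\bm x}|)$. At low energies the tilt therefore
displaces the centre of the interlayer attraction by the length $s$.

We now turn to the BCS regime, $E_b\ll E_F$, with $k_FL\ll1$, and begin with
$J=0$. The order parameter $D(\bm p)$ pairs momentum $\bm p$ in layer 1 with
$-\bm p$ in layer 2. On the Fermi surface, and to logarithmic accuracy, it obeys
\be
\label{eq:gap}
D(\phi)=\ln\frac{E_F}{\Delta}\int\frac{d\phi'}{2\pi}\,
{\cal K}(\phi,\phi')D(\phi'),
\ee
where $\Delta$ is its magnitude and
\be
\label{eq:kernel}
{\cal K}=\lambda_c+2k_Fr^*\Big|\sin\frac{\phi-\phi'}2\Big|
-i\lambda_o(\cos\phi-\cos\phi').
\ee
The first two terms are the interlayer amplitude of Ref.~\cite{Baranov}, with
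$\lambda_c=2/\ln(E_F/E_b)$. The last term is due to the tilt, and
$\lambda_o=k_Fs\lambda_c$. When $\lambda_c$ dominates, this follows from
expanding the displaced amplitude $\lambda_ce^{-is(p_x-p_x')}$. In the Born
regime $\lambda_c\simeq U^2/4$ and $s\simeq4r^*\sin2\theta/U^2$, so the same
expression gives $\lambda_o=k_Fr^*\sin2\theta$, as required by
Eq.~(\ref{eq:Vq}).

The even part of ${\cal K}$ has the $s$-wave and $p$-wave eigenvalues
\be
\lambda_0=\lambda_c+\frac{4k_Fr^*}{\pi},\qquad
\lambda_1=-\frac{4k_Fr^*}{3\pi}.
\ee
First-order perturbation theory in $\lambda_o$ leaves $\lambda_0$ unchanged and
yields
\be
\label{eq:eta}
D=\Delta\,(1-i\eta\cos\phi),\qquad
\eta=\frac{\lambda_o}{\lambda_0-\lambda_1}.
\ee
At low density $\eta=k_Fs$. For $U\ll k_FL$ one finds
$\eta=(3\pi/16)\sin2\theta$, which does not contain the coupling strength. The
transition temperature at $J=0$ is
\be
\label{eq:Tc0}
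T_{\rm c}^0\approx E_Fe^{-1/\lambda_0}\agt E_F\exp(-\pi/4k_Fr^*).
\ee
When $k_Fr^*\ll\lambda_c^2$ it takes the universal 2D form
$T_{\rm c}^0\simeq0.29\sqrt{E_bE_F}$ \cite{Petrov,Baranov}. At weak coupling the
Kosterlitz-Thouless temperature is close to the BCS value \cite{Miyake}.

This state is topologically trivial. To change that, we choose $K\simeq k_F$ and
switch on a weak tunnelling, $j\equiv J/E_F\ll1$. The two Fermi circles of
Eq.~(\ref{eq:h}) touch at $\bm k=0$, and the tunnelling joins them by a narrow
neck. In the basis
$(c_{1,\bm k},c^\dagger_{2,-\bm k},c_{2,\bm k},c^\dagger_{1,-\bm k})$ the
Bogoliubov Hamiltonian is \cite{intra}
\be
\label{eq:BdG}
{\cal H}=\begin{pmatrix}
\xi_1&A&-J&0\\ A^*&-\xi_1&0&J\\ -J&0&\xi_2&-B\\ 0&J&-B^*&-\xi_2
\end{pmatrix},
\ee
where $\xi_{1,2}=\xi\pm Kk_y$, $A=D(\bm K+\bm k)$ and $B=D(\bm K-\bm k)$.
Inversion and particle-hole symmetry make its eigenvalues $\pm E_+$ and
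$\pm E_-$. We introduce the vectors $\bm n_1=(\xi_1,{\rm Re}A,{\rm Im}A)$ and
$\bm n_2=(\xi_2,{\rm Re}B,{\rm Im}B)$, of lengths $n_1$ and $n_2$. Eliminating
the upper $2\times2$ block gives
$\det{\cal H}=n_1^2\,|\bm n_2-J^2\bm n_1/n_1^2|^2$. Together with
${\rm tr}\,{\cal H}^2$ this determines the spectrum:
\bea
E_+^2E_-^2&=&(n_1n_2-J^2)^2+2J^2(n_1n_2-\bm n_1\!\cdot\!\bm n_2),\quad
\label{eq:det}\\
E_+^2+E_-^2&=&n_1^2+n_2^2+2J^2.\label{eq:trace}
\eea

Both terms in Eq.~(\ref{eq:det}) are non-negative. A zero of the spectrum thus
requires parallel vectors with $n_1n_2=J^2$. One of them is then no longer than
$J$, so $\bm k$ lies near one Fermi circle. There $|A|$ and $|B|$ are comparable
to $\Delta$ or smaller, and the one belonging to the short vector is close to
$\Delta$. Being parallel to it, the other vector is also at most of order $J$.
Zeros can therefore occur only in the neck, where Eq.~(\ref{eq:eta}) gives
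$A=B^*=\Delta e^{-i\chi}$ with $\chi=\eta k_x/k_F$. In this region
Eq.~(\ref{eq:det}) becomes
\bea
E_+^2E_-^2&=&(\xi^2+\Delta^2-J^2-K^2k_y^2)^2\nonumber\\
&&+\,4\Delta^2(K^2k_y^2+J^2\sin^2\chi).
\label{eq:neck}
\eea

For perpendicular dipoles $\chi=0$, and there are nodes at $k_y=0$,
$\xi^2=J^2-\Delta^2$. For tilted dipoles the right-hand side of
Eq.~(\ref{eq:neck}) vanishes only at $\bm k=0$, and only when $J$ equals
\be
\label{eq:Jc}
J_c=\sqrt{\tilde\mu^2+\Delta^2}.
\ee
The low-lying eigenvalues at $\bm k=0$ are $\pm(J-J_c)$. At $J=J_c$,
Eq.~(\ref{eq:neck}) shows that $E_-$ grows linearly along both $k_x$ and $k_y$.
This is a single Dirac cone whose mass changes sign, so the Chern number changes
by one. It is zero at $J=0$, where time reversal is a symmetry. For $J>J_c$ the
superfluid is therefore fully gapped with Chern number $\pm1$, and belongs to
the weak-pairing $p_x\pm ip_y$ phase \cite{Green}. The chirality is fixed by the
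sign of $K\theta$, so there are no domains of opposite chirality.

Away from the transition, the smallest excitation energy is found at the former
nodes. There Eq.~(\ref{eq:trace}) gives $E_+\simeq2J$, and Eq.~(\ref{eq:neck})
then gives $E_-=\Delta|\chi|$. At $\tilde\mu=0$ the nodes are at
$k_x^2=2\sqrt{J^2-\Delta^2}$, and hence
\be
\label{eq:Eg}
E_g=|\eta|\Delta\Big(\frac{J^2-\Delta^2}{E_F^2}\Big)^{1/4}
\simeq|\eta|\Delta\sqrt j\qquad(J\gg\Delta).
\ee

It remains to show that the tunnelling does not spoil the pairing. It has no
effect on the Cooper logarithm at energies well above $J$. At lower energies
only pairs within the lower band of Eq.~(\ref{eq:h}) contribute. They enter with
their interlayer singlet weight $w=Y^2/(Y^2+J^2)$, where $Y=Kk_y$. In the neck,
at $\tilde\mu=0$, the band energy is $\xi-\sqrt{Y^2+J^2}$ with
$\xi\simeq k_x^2/2$, and
\be
\int dY\,w\,\delta\big(\xi-\sqrt{Y^2+J^2}\big)=2\,{\rm Re}\sqrt{1-J^2/\xi^2}.
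\ee
At $J=0$ the right-hand side equals 2, one for each circle. The fraction of the
density of states that is lost is therefore
\be
\int\frac{dk_x}{2\pi k_F}\Big(1-{\rm Re}\sqrt{1-J^2/\xi^2}\Big)=c\sqrt j,
\ee
with $c=\Gamma(3/4)/[2\sqrt\pi\,\Gamma(5/4)]\simeq0.38$. The equation for the
transition temperature reads
$1/\lambda_0=\ln(E_F/T_{\rm c})-c\sqrt j\,\ln(J/T_{\rm c})$, so to logarithmic
accuracy
\be
\label{eq:Tc}
T_{\rm c}=T_{\rm c}^0\exp\big[-c\sqrt j\,\ln(J/T_{\rm c})\big].
\ee
The same factor multiplies $\Delta$ at $T=0$.

Equations (\ref{eq:Eg}) and (\ref{eq:Tc}) are our results for the BCS regime.
Since $\Delta$ is exponentially small in $1/\lambda_0$, the conditions
$J>\Delta$ and $\sqrt j\ll\lambda_0$ are compatible. Under these conditions the
topological superfluid has $T_{\rm c}\to T_{\rm c}^0$. The choice
$\sqrt j=\lambda_0$ gives a larger gap at the cost of a constant factor in
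$T_{\rm c}$:
\be
\label{eq:main}
T_{\rm c}\simeq0.7\,T_{\rm c}^0,\qquad
E_g\simeq1.76\,|\eta|\,\lambda_0T_{\rm c}.
\ee
At the same $k_Fr^*$, both energies thus exceed the monolayer scale
(\ref{eq:mono}) by at least the factor $\exp(\pi/2k_Fr^*)$, apart from powers of
the small parameters. The first-order interaction energy is positive, because
the intralayer interaction is repulsive and the interlayer Hartree term
$V(\bm q=0)$ vanishes. The dipolar tail, which destabilizes the monolayer, here
stiffens the gas against compression.

As the density is lowered, $T_{\rm c}^0/E_F$ eventually grows, and the gas
reaches the dilute regime $E_F\ll E_b$. Here we take $K\ll\kappa$ and $J$ close
to $E_b/2$. At $K=\theta=0$ the tunnelling acts as a Zeeman field, and splits
the symmetric and antisymmetric layer states, $a$ and $b$, by $2J$. The dimer is
a layer singlet and is unaffected. Its energy relative to two $a$ molecules at
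rest is $\nu=2J-E_b$. Since $\kappa L$ and $\kappa r^*$ are small, the system is
a spin-imbalanced 2D Fermi gas with a zero-range attraction. We use the known
results that, for equal masses, this gas has no bound clusters beyond the dimer,
and that its fermion-dimer and dimer-dimer scattering lengths are of order
$1/\kappa$ \cite{Petrov,fewbody}.

The gas is then a mixture of $a$ fermions and dimers, with densities $n_a$ and
$n_B$. To leading order in $1/\Lambda$, where $\Lambda=\ln(\kappa/k_F)$, the
coupling constant for reduced mass $m_r$ is $\pi/m_r\Lambda$ \cite{Schick}. The
energy density is
\be
\label{eq:mix}
{\cal E}=\pi n_a^2+\nu n_B+\frac{3\pi}{2\Lambda}n_an_B+\frac{\pi}{2\Lambda}n_B^2.
\ee
Its Hessian has the determinant $2\pi^2/\Lambda-9\pi^2/4\Lambda^2$, which is
positive at large $\Lambda$. The uniform mixture is therefore stable. Chemical
equilibrium requires $\nu\simeq4\pi n_a$, so the fraction $f=2n_B/n$ of
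molecules bound in dimers can be set anywhere between 0 and 1 by adjusting $J$.

The kick and the tilt convert a dimer into two $a$ fermions. For two molecules
with relative momentum $\bm k$, the relevant part of the Hamiltonian is
$(Kk_y+V_o/2)(\tau_1^z-\tau_2^z)$. It takes the layer singlet into
$(2Kk_y+V_o)|T\rangle$, with $|T\rangle=(|12\rangle+|21\rangle)/\sqrt2$. The
final state has the component $e^{i\bm k\cdot\bm r}/\sqrt2$ along $|T\rangle$.
At $r\sim L$, where $J$ is negligible, the $p$-wave part of this component is
$i(\bm k\cdot\hat{\bm r})u_1/\sqrt2$. For $k\ll\kappa$ the matrix element is
thus
\bea
&&\frac1{\sqrt2}\int d^2r\,\Big(2Kk_y-ik_x\frac xr\,u_1V_o\Big)\varphi\nonumber\\
&&\qquad=\sqrt{2\pi}\,(g_yk_y+ig_xk_x),
\label{eq:me}
\eea
where we used $\int d^2r\,\varphi=2\sqrt\pi/\kappa$ and Eq.~(\ref{eq:s}), and
\be
\label{eq:g}
g_y=2K/\kappa,\qquad g_x=\kappa s.
\ee
We choose $K$ so that $g_x=g_y=g\ll1$. This is a narrow $p$-wave resonance
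\cite{Gurarie} with only one chirality. Its closed channel is an $s$-wave dimer
with no deeper state to relax into.

When the dimers condense, the $a$ fermions acquire a pairing field equal to
$\sqrt{2n_B}$ times Eq.~(\ref{eq:me}), the factor $\sqrt2$ arising from
antisymmetrization:
\be
\Delta_{\bm k}=2g\sqrt{\pi n_B}\,(k_y+ik_x).
\ee
Their chemical potential, $2\pi n_a$, is positive, so this is again the
topological phase. Evaluating $|\Delta_{\bm k}|$ at their Fermi momentum
$\sqrt{4\pi n_a}$, we obtain
\be
\label{eq:EgBEC}
E_g=g\sqrt{8f(1-f)}\;E_F .
\ee
To leading order in $g$, the transition is the Kosterlitz-Thouless transition of
the dimers. For bosons of mass $m_B$ and dimensionless coupling $\tilde g$ it
occurs at $T=2\pi n_B/[m_B\ln(380/\tilde g)]$ \cite{Prokofev}. With $m_B=2$ and
$\tilde g=2\pi/\Lambda$ this gives
\be
\label{eq:TcBEC}
T_{\rm c}\simeq\frac{fE_F}{2\ln(60\Lambda)}.
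\ee

We must check that the pairing does not destabilize the mixture. Its energy
density is
$-\int d^2k\,|\Delta_{\bm k}|^2/(16\pi^2|k^2/2-2\pi n_a|)$, with the integral cut
off at $k\sim\kappa$ and within $E_g$ of the Fermi surface. This shifts $\nu$ by
a constant of order $g^2E_b$, and adds
$-4\pi g^2[\Lambda+\ln(1/g)]\,n_an_B$ to Eq.~(\ref{eq:mix}). The Hessian remains
positive if $g^2[\Lambda+\ln(1/g)]\ll\Lambda^{-1/2}$. Equations (\ref{eq:EgBEC})
and (\ref{eq:TcBEC}) therefore hold for $1\ll\Lambda\ll g^{-4/3}$, an
exponentially wide range of densities. Their relative corrections are of order
$1/\Lambda$ and $g^2[\Lambda+\ln(1/g)]$, with Eq.~(\ref{eq:TcBEC}) also omitting
the stiffness added by the paired fermions.

The following numbers are estimates, since they use the asymptotic formulas at
moderate $U$ and $\theta$. For $U=1$ the binding energy of Ref.~\cite{Baranov}
gives $\kappa L\approx0.09$, and with $\theta=30^\circ$
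Eq.~(\ref{eq:sborn}) gives $g\approx0.1$. For $f=0.8$ and $\Lambda=3$ we then
find $E_g\approx0.11E_F$ and $T_{\rm c}\approx0.08E_F$. These are three to four
times the monolayer optimum, and exceed it under either normalization of $E_F$
\cite{norm}. For optical layer spacings, however, $E_F$ in this limit is far
below 1~nK, and experiments would have to work nearer the BCS regime. There
$T_{\rm c}^0$ reaches about $0.1E_F$ at $k_FL\approx0.5$ \cite{Baranov}. With
$j=0.4$ and $\eta\approx0.35$, Eqs.~(\ref{eq:Eg}) and (\ref{eq:Tc}) give
$T_{\rm c}\approx0.06E_F$ and $E_g\approx0.02E_F$. At this point
$T_{\rm c}/E_F$ is about three times the monolayer optimum, while the gap is
somewhat smaller. For $^{23}$Na$^{40}$K and $L=266$~nm one has
$E_F\approx14$~nK and $T_{\rm c}\sim1$~nK. The gain is thus in the degeneracy
required, and not in the absolute temperature. We have not established whether
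the uniform phase is stable everywhere between the two limits.

We finally consider the lifetime. The paired molecules occupy different layers,
and those in the same layer repel each other. Close encounters are further
suppressed by the microwave shield, whose small residual loss is treated in
Ref.~\cite{Karman}. The $r^{-6}$ tail of the shield shifts $E_b$ and $s$ only
slightly if its radius is well below $L$. The interlayer dimer does not open a
recombination channel. In the BCS regime its binding energy is below $E_F$, and
in the dilute regime it is part of the ground state.

The laser-assisted tunnelling does introduce a new channel. Its off-resonant
sidebands, with amplitudes of order $J$, can bring two molecules into the same
layer when their repulsion matches the drive quantum. This occurs at the
distance $r_\omega=(r^*/\omega)^{1/3}$. Ignoring the Pauli suppression of the
final state, the golden rule gives the order of magnitude
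\be
\label{eq:loss}
\tau^{-1}\sim J^2n\int d^2r\,\delta\Big(\frac{r^*}{r^3}-\omega\Big)
\sim\frac{J^2}{\omega}\,(k_Fr_\omega)^2 .
\ee
In the BCS regime, at fixed $j$, this rate falls as $n^3$. For the
$^{23}$Na$^{40}$K example with $\omega/2\pi\approx35$~kHz it corresponds to a
lifetime of several seconds or more, compared with $\hbar/E_g\approx30$~ms. A
quantitative value would require a coupled-channel calculation for the actual
double well.

The mechanism can be tested by spectroscopy of the quasiparticles. As $J$ is
increased, the gap should close at $\bm k=0$ at the value (\ref{eq:Jc}). Beyond
this point it should reopen in proportion to the tilt, and vanish for
perpendicular dipoles or for a tilt along the kick. Reversing the tilt reverses
the chirality of the edge mode. In a rotating gas, the Majorana modes of the
vortices can be detected by RF absorption, as proposed for the monolayer
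\cite{Grosfeld}.

\begin{thebibliography}{99}
\bibitem{norm} With this definition, equal $T/E_F$ means equal entropy per
  particle in the ideal monolayer and bilayer gases. A comparison at equal total
  density halves our ratios $T_{\rm c}/E_F$ and $E_g/E_F$, and changes the ratio
  of the exponents in Eqs.~(\ref{eq:Tc0}) and (\ref{eq:mono}) from $1/3$ to
  $\sqrt2/3$.
\bibitem{intra} Normal self-energies renormalize $J$, $K$ and $\tilde\mu$ by
  small amounts, which we absorb in these parameters. The tunnelling also
  induces an intralayer pair amplitude, smaller than the interlayer one by
  $J/Kk_y$ outside the neck. Through the intralayer interaction this gives a
  pairing field of order $j\Delta$, which is odd in $\bm k$. On the line $k_y=0$
  it is of order $j\Delta\chi$, up to a logarithm, and so changes
  Eq.~(\ref{eq:Eg}) only by a relative amount of order $j$.
\end{thebibliography}

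\end{document}
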